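\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\myparagraph#1{\vspace{4pt}\noindent{\bf #1~~}}
\def\calQ{{\cal Q}}
\def\val{\mathit{value}}

\begin{document}

\title{\Large\bf Minimizing a sum of submodular functions by growing tight sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolmogorov showed that a sum of submodular terms can be minimized within a time bound
to which each term contributes according to its own structure.
We give a short proof of this bound for all four types of terms that it covers.

Our search for an augmenting path grows one tight set per term and then retraces its steps,
so it needs neither an exchange graph nor shortest paths.
Our scaling rounds every term downwards, so a flow remains feasible when it is doubled for the next phase.
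For a concave function of cardinality we round the slopes, which removes
the longest case analysis of the original proof.
\end{abstract}

\section{Introduction}
Let $V$ be a set of $n$ nodes and $\calQ$ a family of non-empty subsets of $V$. We wish to minimize
\begin{equation}
f(S)=\sum_{Q\in\calQ} f_Q(S\cap Q)\qquad\quad S\subseteq V
\label{eq:E}
\end{equation}
where each $f_Q:2^Q\rightarrow\mathbb Z$ is submodular, $f_Q(\varnothing)=0$, and $|f_Q(S)|\le U$ for a given $U\ge 2$.
Our subject is the main result of~\cite{Kolmogorov}.

\begin{theorem}[Kolmogorov]\label{th:main}
A minimizer of~\eqref{eq:E} can be found in time $O((n+\sum_Q\alpha_Q)(n+\sum_Q\beta_Q)\log U)$, where
\begin{itemize}
\item[(a)] $(\alpha_Q,\beta_Q)=(1,1)$ for terms with $|Q|\le 2$;
\item[(b)] $(\alpha_Q,\beta_Q)=(|Q|,|Q|)$ for terms $f_Q(S)=g(|S|)$;
\item[(c)] $(\alpha_Q,\beta_Q)=(|Q|^2,|Q|)$ for terms $f_Q(S)=g(|S\cap Q'|,|S\cap Q''|)$ with disjoint $Q',Q''\subseteq Q$;
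\item[(d)] $(\alpha_Q,\beta_Q)=(|Q|^2,|Q|^2+|Q|\cdot h_Q)$ for all remaining terms.
\end{itemize}
\end{theorem}
\noindent
The model is that of~\cite{Kolmogorov}. Arithmetic operations and evaluations of $g$ take constant time,
and $h_Q$ is the cost of one oracle call for $f_Q$ or a scaled version of it (see section~\ref{sec:formulation}).

\myparagraph{What is simplified}
Most of the original proof is spent on four tasks.\footnote{Sections and appendices of~\cite{Kolmogorov}
are numbered as in the arXiv version of June 2010. That paper also reduces~\eqref{eq:E} to a submodular flow problem.
Neither proof of theorem~\ref{th:main} needs this reduction, and we do not revisit it.}
We avoid the first three and shorten the fourth.
\begin{itemize}
\item {\em Showing that a ``minimal'' path in the exchange graph can carry a unit of flow} (Appendix A there).
We augment by single exchanges, in the reverse order of the search.
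Each is justified by one union and one intersection of tight sets.
\item {\em Repairing the flow between scaling phases} (step S0 of the $\Delta$-phase and section 5.3).
We use submodular polyhedra in place of base polyhedra and round downwards, so there is nothing to repair.
\item {\em Sending $\Delta$ units through an unrounded term of type (b)}.
This requires a threshold of $3\Delta/2$ and the case analysis of Appendix C.
We round the slopes of $g$, and need only the fact that rounding keeps them in order.
\item {\em Traversing the exchange arcs of types (b) and (c) in linear time}, with supernodes
and four classes of arcs (Appendix D). We treat both types by one procedure of three lines.
\end{itemize}
The only external result in our proof is the matrix searching algorithm of Aggarwal et al.~\cite{Aggarwal}.
It is needed only for type (c), where~\cite{Kolmogorov} uses it too.

\myparagraph{Related work}
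Several ingredients are borrowed. The dual problem is a form of Edmonds' min-max theorem~\cite{Edmonds:70};
related linear programs for~\eqref{eq:E} appear in~\cite{Cooper,Kolmogorov}.
Augmenting paths for polymatroids go back to Fujishige~\cite{Fujishige} and Lawler and Martel~\cite{LawlerMartel}.
Searches organized around nested sets are familiar from matroid partitioning~\cite{Edmonds:65};
ours is close in spirit to that of Roskind and Tarjan~\cite{RoskindTarjan}, which grows one subtree in each forest.
Doubling a flow between phases is Gabow's bit scaling~\cite{Gabow}.
The rounding in section~\ref{sec:general} is Iwata's~\cite{Iwata} up to a linear term;
a related rounding was recently applied to congestion games by Harks~\cite{Harks}.
The residual matrix of section~\ref{sec:implementation}, and the idea of searching it with~\cite{Aggarwal},
are due to Kolmogorov.

Later work on~\eqref{eq:E} has pursued other bounds, by incremental breadth-first search~\cite{Fix},
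by coordinate descent~\cite{Ene}, and by reductions to maximum flow for small terms~\cite{Axiotis}
or for terms of type~(b)~\cite{Veldt}. These are faster in many regimes.
We are not aware of an earlier simplification of the proof of theorem~\ref{th:main}.

\section{Problem formulation}\label{sec:formulation}
A term of type (a) is also of type (c), with $|Q'|,|Q''|\le 1$. We treat it as such,
which changes $\alpha_Q$ and $\beta_Q$ by constant factors.
In type (c) we discard the nodes of $Q$ outside $Q'\cup Q''$; it does no harm if several terms then have the same set $Q$.
We write $z(S)=\sum_{i\in S}z_i$ and $T+i=T\cup\{i\}$.

\myparagraph{Flows and tight sets}
A {\em flow} $\varphi$ consists of an integer vector $\varphi_Q=(\varphi_{Qi})_{i\in Q}$ for each term. Define
$$
\varphi_i=\sum_{Q\ni i}\varphi_{Qi}\;,\qquad
\val(\varphi)=\sum_{i\in V}\varphi_i\;,\qquad
\bar f_Q(S)=f_Q(S)-\varphi_Q(S).
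$$
The flow is {\em feasible} if $\varphi_i\le 0$ for all $i\in V$ and all residual functions $\bar f_Q$ are non-negative.
In that case every $S\subseteq V$ satisfies
\begin{equation}
f(S)=\sum_{i\in S}\varphi_i+\sum_{Q\in\calQ}\bar f_Q(S\cap Q)\;\ge\;\val(\varphi).
\label{eq:weak}
\end{equation}
A set $X\subseteq Q$ is {\em tight} (for the term $Q$) if $\bar f_Q(X)=0$.
When $\bar f_Q\ge 0$, unions and intersections of tight sets are tight, because
$\bar f_Q(X\cup Y)+\bar f_Q(X\cap Y)\le\bar f_Q(X)+\bar f_Q(Y)$.

\myparagraph{Oracle}
For a term of type (d), the time $h_Q$ in~\cite[sections 2 and 6]{Kolmogorov} covers two operations:
computing an {\em exchange capacity} $\min\{\bar f_Q(X)\:|\:i\in X\subseteq Q-\{j\}\}$, and
solving $\min\{\bar f_Q(X)\:|\:i\in X\subseteq Q\}$ with its smallest minimizer.
We use the second. It yields the smallest tight set $D(i)$ containing $i$, or shows that no tight set contains $i$.
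In the main text we call it for any $\varphi_Q$ with $\bar f_Q\ge 0$.
Appendix A shows that the bound is the same if the oracle accepts only {\em bases}, i.e.\ vectors that also satisfy $\bar f_Q(Q)=0$.

\vspace{4pt}
The proof has three parts. Section~\ref{sec:augmentation} increases the value of a flow by one,
section~\ref{sec:scaling} bounds the number of such augmentations,
and section~\ref{sec:implementation} bounds the cost of each.

\section{Augmenting path algorithm}\label{sec:augmentation}
The following {\em search} takes a feasible flow $\varphi$. Until it reaches S3, it maintains a set $S\subseteq V$
and a tight set $T_Q\subseteq S\cap Q$ for each term.
\begin{itemize}
\item[S0] Let $S:=\{i\in V\:|\:\varphi_i<0\}$; these nodes have no parent. Let $T_Q:=\varnothing$ for all $Q$.
\item[S1] If $T_Q=S\cap Q$ for all $Q$, return $S$. Otherwise pick any pair $(Q,i)$ with $i\in (S\cap Q)-T_Q$.
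\item[S2] If no tight set contains $T_Q+i$, go to S3.
Otherwise replace $T_Q$ by an inclusion-minimal tight set containing $T_Q+i$.
Give each node of $T_Q-S$ the parent $(Q,i)$, add these nodes to $S$, and go to S1.
\item[S3] Increase $\varphi_{Qi}$ by 1 and set $j:=i$. While $j$ has a parent, do the following {\em exchange}:
let $(Q,i)$ be the parent of $j$, decrease $\varphi_{Qj}$ by 1, increase $\varphi_{Qi}$ by 1, and set $j:=i$.
Return $\varphi$.
\end{itemize}

\begin{proposition}\label{prop:search}
The search returns either a set $S$ with $f(S)=\val(\varphi)$, which therefore minimizes $f$,
or a feasible flow whose value is larger by 1. No component $\varphi_{Qi}$ changes by more than 1.
\end{proposition}
\begin{proof}
The search stops, since each return to S1 follows an enlargement of some $T_Q$.
If it stops in S1, then all sets $S\cap Q$ are tight and $\varphi_i=0$ outside $S$, so~\eqref{eq:weak} holds with equality.

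Suppose it reaches S3. A node with parent $(Q,i)$ entered $S$ later than $i$ did.
Hence the exchanges correspond to distinct executions of S2, taken from the latest to the earliest,
and they end at a node $u$ with no parent. The changes to the sums $\varphi_i$ cancel,
except that $\varphi_u$, which was negative, grows by 1.
It remains to check that each update preserves $\bar f_Q\ge 0$.
By integrality, it suffices that the update does not increase $\varphi_Q(X)$ for a set $X$ that is tight at that moment.

For the first update, no tight set $X$ contains $i$: otherwise $X\cup T_Q$ would be a tight set containing $T_Q+i$.
Note that this update takes place outside $T_Q$.

Now consider an exchange, and suppose that the corresponding execution of S2 enlarged $T_Q$ from $T$ to $T'$.
Then $i,j\in T'-T$. The previous updates of $\varphi_Q$ belong to later executions of S2, so they took place outside $T'$.
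Thus $\varphi_{Qi}$ and $\varphi_{Qj}$ have not been changed before,
$T$ is still tight, and $T'$ is still a minimal tight set containing $T+i$.
If $X$ is tight and $i\in X$, then $(X\cup T)\cap T'$ is tight and contains $T+i$, so it equals $T'$.
Therefore $j\in X$, and the exchange leaves $\varphi_Q(X)$ unchanged.
\end{proof}

\section{Capacity scaling algorithm}\label{sec:scaling}
For $\Delta=1,2,4,\ldots$ we will define an integer-valued submodular approximation $f^\Delta_Q$ of $f_Q/\Delta$.
It has the same type as $f_Q$, vanishes on $\varnothing$, and satisfies
\begin{gather}
0\le f^\Delta_Q-2f^{2\Delta}_Q\le 2\alpha_Q\;,\qquad\quad 0\le f_Q-f^1_Q\le 2\alpha_Q\;, \label{eq:step}\\
f^\Delta_Q(S)\ge -2\alpha_Q|S|/|Q|\qquad\mbox{for all $S\subseteq Q$, if $\Delta\ge U$.} \label{eq:start}
\end{gather}
Put $f^\Delta(S)=\sum_Q f^\Delta_Q(S\cap Q)$. A {\em phase} for a given sum of terms repeats the search until it returns a set.
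The algorithm is as follows.
\begin{itemize}
\item Set $\Delta:=2^{\lceil\log_2U\rceil}$ and $\varphi_{Qi}:=-2\alpha_Q/|Q|$ for all $Q$ and $i\in Q$. Run a phase for $f^\Delta$.
\item While $\Delta>1$: halve $\Delta$, double $\varphi$, and run a phase for $f^\Delta$.
\item Run a phase for $f$, starting from the current $\varphi$, and output the set it returns.
\end{itemize}

\begin{proposition}\label{prop:phases}
Every phase starts with a feasible flow and makes at most $2\sum_Q\alpha_Q$ augmentations. The output minimizes $f$.
\end{proposition}
\begin{proof}
Let $A=2\sum_Q\alpha_Q$. The initial flow is integral since $\alpha_Q\in\{|Q|,|Q|^2\}$, and feasible by~\eqref{eq:start}.
Its value is $-A$, and no feasible flow has positive value.

The phase for $f^{2\Delta}$ ends with $\varphi$ and $S$ such that $\val(\varphi)=f^{2\Delta}(S)$.
By~\eqref{eq:step}, the flow $2\varphi$ is feasible for $f^\Delta$ and $f^\Delta(S)\le\val(2\varphi)+A$.
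By~\eqref{eq:weak}, at most $A$ augmentations can follow.
The passage from $f^1$ to $f$ is the same without the factor 2.
The last claim follows from proposition~\ref{prop:search}.
\end{proof}

We now define $f^\Delta_Q$. Both cases use the fact that $\lfloor t\rfloor-2\lfloor t/2\rfloor\in\{0,1\}$ for every real $t$.

\subsection{Cardinality-dependent terms}\label{sec:cardinality}
A function $g(|S|)$ is submodular exactly when its slopes $d_k=g(k)-g(k-1)$ are non-increasing. For type (b) put
$$
f^\Delta_Q(S)=\sum_{k=1}^{|S|}\lfloor d_k/\Delta\rfloor .
$$
The rounded slopes are still non-increasing, so $f^\Delta_Q$ is submodular.
We have $0\le f^\Delta_Q(S)-2f^{2\Delta}_Q(S)\le|S|$ and $f^1_Q=f_Q$, which gives~\eqref{eq:step}.
Inequality~\eqref{eq:start} follows from $d_k\ge-2U$.
The $|Q|+1$ values of $f^\Delta_Q$ are tabulated in $O(|Q|)$ time at the start of the phase.

\subsection{General submodular terms}\label{sec:general}
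For types (c) and (d) put\footnote{The scaled function of~\cite{Iwata,Kolmogorov} is
$\Delta\lfloor f_Q(S)/\Delta\rfloor+\Delta|S||Q-S|=\Delta(f^\Delta_Q(S)+|Q||S|)$.
Its residual function at the vector with components $\Delta(\varphi_{Qi}+|Q|)$ is $\Delta$ times ours,
so the oracle and its cost $h_Q$ are the same.}
$$
f^\Delta_Q(S)=\lfloor f_Q(S)/\Delta\rfloor-|S|^2 .
$$
The submodular inequality is trivial for nested sets $X,Y$. For other pairs, rounding loses less than~2, while the quadratic term gains
$$
|X\cup Y|^2+|X\cap Y|^2-|X|^2-|Y|^2=2\,|X-Y|\,|Y-X|\ge 2 .
$$
So $f^\Delta_Q$ is submodular. We have $f^\Delta_Q(S)-2f^{2\Delta}_Q(S)\in\{|S|^2,|S|^2+1\}$
and $f_Q(S)-f^1_Q(S)=|S|^2$, which gives~\eqref{eq:step}.
If $\Delta\ge U$ and $S\ne\varnothing$ then $f^\Delta_Q(S)\ge-1-|S|^2\ge-2|Q||S|$, which is~\eqref{eq:start}.

\section{Efficient implementation}\label{sec:implementation}
There are $O(\log U)$ phases, each with at most $1+2\sum_Q\alpha_Q$ searches.
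The next statement therefore completes the proof of theorem~\ref{th:main}.
Below, $f_Q$ and $g$ refer to the terms of the current phase.

\begin{proposition}\label{prop:time}
A search can be carried out in time $O(n+\sum_Q\beta_Q)$.
\end{proposition}
\begin{proof}
When a node $i$ enters $S$, we put all pairs $(Q,i)$ with $Q\ni i$ in a queue.
Step S1 takes pairs from the queue and skips those with $i\in T_Q$.
All work other than finding the tight sets in S2 then takes time $O(n+\sum_Q|Q|)$.
We show that finding them costs $O(\beta_Q)$ in total for each term.

\myparagraph{Type (d)}
If $D(i)$ exists, then $T_Q\cup D(i)$ is the smallest tight set containing $T_Q+i$. Otherwise there is no such set.
Step S2 is executed at most $|Q|$ times for this term, at a cost of $O(|Q|+h_Q)$ each.

\myparagraph{Types (b) and (c)}
Regard (b) as the case $Q'=Q$, $Q''=\varnothing$ of (c). Call $Q'$ and $Q''$ the {\em parts},
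$\varphi_{Qi}$ the {\em weight} of $i$, and $(|X\cap Q'|,|X\cap Q''|)$ the {\em size} of a set $X$.
We keep each part sorted by non-increasing weight. Initially all weights are equal, and doubling preserves their order.
An augmentation changes each weight by $-1$, $0$ or $1$, so merging three sorted lists restores the order in $O(|Q|)$ time.

The minimum of $\bar f_Q$ over the sets of size $(a,b)$ is
$$
\bar g(a,b)=g(a,b)-p'(a)-p''(b)\;\ge\;0,
$$
where $p'(a)$ is the sum of the $a$ largest weights in $Q'$, and $p''(b)$ is the sum of the $b$ largest in $Q''$.
Call $X$ {\em heavy} if, together with any node, it contains all nodes of strictly larger weight in the same part.
The heavy sets are exactly those that attain the minimum for their size. Hence
\begin{equation}
\mbox{$X$ is tight}\quad\Longleftrightarrow\quad\mbox{$X$ is heavy and its size is a zero of $\bar g$.}
\label{eq:tight}
\end{equation}

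At the start of the search we tabulate $p'$ and $p''$, and compute $r(a)=\max\{b\:|\:\bar g(a,b)=0\}$ for all $a$,
with $r(a)=-1$ if row $a$ has no zero. This takes $O(|Q|)$ time.
Indeed, submodularity makes $g$, and hence $\bar g$, a {\em Monge matrix}:
$$
\bar g(a,b)+\bar g(a+1,b+1)\le\bar g(a+1,b)+\bar g(a,b+1).
$$
Given constant-time access to the entries of a $k\times l$ Monge matrix, the algorithm of~\cite{Aggarwal}
finds the leftmost minimum of every row in total time $O(k+l)$.
Reversing both the rows and the columns preserves the Monge property and yields the rightmost minima.

In step S2 we add nodes to $T_Q$ as follows, where $(a,b)$ always denotes the current size of $T_Q$.
\begin{itemize}
\item[G1] Add $i$ and all missing nodes of strictly larger weight in its part.
\item[G2] While $r(a)<b$, add a missing node of $Q'$ of largest weight; if none is left, report failure.
\item[G3] While $\bar g(a,b)>0$, add a missing node of $Q''$ of largest weight.
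\end{itemize}
Let $T$ be the set before G1 and $(a_0,b_0)$ the size after G1.
Let $Z$ be the set of zeros $(a,b)$ of $\bar g$ with $a\ge a_0$ and $b\ge b_0$.
By~\eqref{eq:tight}, any tight set containing $T+i$ contains the nodes added in G1, so its size is in $Z$.
Step G2 fails only if $Z=\varnothing$, and then no such set exists.
Otherwise G2 and G3 stop at the lexicographically first element of $Z$.
The resulting set is heavy, because $T$ is heavy and each of G1--G3 preserves this, so it is tight.
It is minimal, because a proper subset has a lexicographically smaller size.

If the missing nodes of each part are held in a sorted doubly-linked list, each addition takes constant time.
A node is added at most once during the search, so the total cost is $O(|Q|)$.
\end{proof}

\section{Conclusions and future work}
The proof asks two things of a term: a downward rounding, whose error determines $\alpha_Q$,
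and a way to grow a tight set, whose cost determines $\beta_Q$.
As in~\cite{Kolmogorov}, terms of types (a)--(c) need only $O(|Q|)$ memory,
and the final flow certifies that the output is optimal.
It would be interesting to find further classes of terms that, like type (b), can be rounded with error $O(|Q|)$.

\section*{Appendix A: Oracles that accept only bases}
This appendix is needed only if the oracle for a term of type (d) is restricted to bases.
Let $F$ be this term in the current phase, and write $z=\varphi_Q$.
We keep an integer base $y$ of $F$ with $y\ge z$, and let $D_y(i)$ be the smallest set containing $i$ that is tight for $y$.
A set is tight for $z$ exactly when it is tight for $y$ and $y$ agrees with $z$ on it.
So $D(i)=D_y(i)$ if $y$ and $z$ agree on $D_y(i)$, and otherwise $D(i)$ does not exist.

Before each search we restore $y\ge z$ by treating the nodes $i\in Q$ in turn.
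While $y_i<z_i$, pick $j\in D_y(i)$ with $y_j>z_j$. Such a node exists because $y(D_y(i))=F(D_y(i))\ge z(D_y(i))$.
Move the amount $\min\{z_i-y_i,\;y_j-z_j,\;c\}\ge1$ from $y_j$ to $y_i$, where $c$ is the exchange capacity of $(i,j)$ at $y$.
A move keeps $y$ a base, reduces $\sum_k\max\{z_k-y_k,0\}$, and costs $O(|Q|+h_Q)$.
After an augmentation this sum is at most $|Q|$, so the moves cost $O(\beta_Q)$.

At the start of a phase we begin from any integer base of $F$.
Under the normalization $f_Q\ge 0=f_Q(Q)$ of~\cite{Kolmogorov}, the constant vector $-|Q|$ is a base of $f^\Delta_Q$
and $0$ is a base of $f_Q$. (In general, the greedy algorithm~\cite{Edmonds:70} gives a base from $|Q|$ function values.)
While $i$ is treated, each move keeps $D_y(i)$ tight, so this set can only shrink.
A move either finishes $i$, or makes $y_j=z_j$, or removes $j$ from $D_y(i)$.
Thus each pair $(i,j)$ is used at most once, and the cost is $O(|Q|\beta_Q)$ per phase.
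Both costs are within the bound of theorem~\ref{th:main}.

\end{document}
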